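\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\dmn}{\mathop{\rm dom}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{{\eps\nu}}

\begin{document}

\title[Two-scale short range potentials: a short proof]
{1D Schr\"odinger operators with two-scale short range potentials:
a short proof of norm resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Golovaty's theorem on the norm resolvent limit, as
$\eps,\nu\to0$, of the operators
$$
  S_\en=-\frac{d^2}{dx^2}+\frac{\alpha}{\eps^2}\Phi\left(\frac x\eps\right)
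  +\frac{\beta}{\nu}\Psi\left(\frac x\nu\right),
$$
where $\Phi$ and $\Psi$ are real bounded functions of compact support.
The proof consists of an a priori estimate and two integrations by parts.
It requires no approximate solutions, and one computation covers resonant and
non-resonant potentials and all values of $\nu/\eps$.
The resulting error bound is uniform in this ratio.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the self-adjoint operators
\begin{equation}\label{Sen}
  S_\en=-\frac{d^2}{dx^2}+\frac{\alpha}{\eps^2}\Phi\left(\frac x\eps\right)
  +\frac{\beta}{\nu}\Psi\left(\frac x\nu\right),\qquad \dmn S_\en=W_2^2(\Real),
\end{equation}
in $L_2(\Real)$, where $\alpha,\beta\in\Real$ and $\eps$, $\nu$ are small positive
parameters. For suitable profiles $\Phi$ and $\Psi$, the potential in \eqref{Sen}
approximates $\alpha\delta'+\beta\delta$, with a separate length scale for each term.
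One wants to know which point interaction, in the sense of \cite{AGHH}, describes
$S_\en$ when both scales shrink to zero.

The answer depends on the equation $-u''+\alpha\Phi u=0$. If it has a nonzero solution
$u_\alpha$ bounded on $\Real$, one calls $\alpha\Phi$ \emph{resonant} and $u_\alpha$ a
\emph{half-bound state}. We then write $u_\alpha^\pm=u_\alpha(\pm\infty)$; both numbers
are nonzero. Let $S_\pm$ be the operator $-d^2/dx^2$ on $\Real_\pm$ with the Dirichlet
condition at the origin. The following result is due to Golovaty \cite{G13}.

\begin{mainthm}
Let $\Phi,\Psi\in L_\infty(\Real)$ be real and compactly supported. Suppose that
$\eps,\nu\to0$ and $\nu/\eps\to\lambda\in[0,\infty]$. Then $S_\en$ has a limit in the
norm resolvent sense.

\emph{Non-resonant case.} If $\alpha\Phi$ is not resonant, the limit is $S_-\oplus S_+$.

\emph{Resonant case.} If $\alpha\Phi$ is resonant, the limit acts as $-d^2/dx^2$ on those
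$\phi\in W_2^2(\Real\setminus\{0\})$ for which
\begin{equation}\label{Interface}
  \phi(+0)=\theta\phi(-0),\qquad \phi'(+0)=\theta^{-1}\phi'(-0)+\beta\omega\,\phi(-0).
\end{equation}
Here $\theta=u_\alpha^+/u_\alpha^-$ and
\begin{equation}\label{Omega}
  \omega=
  \begin{cases}
    \displaystyle\theta\int_{\Real_+}\Psi\,dt+\theta^{-1}\int_{\Real_-}\Psi\,dt
      &\text{if }\lambda=\infty,\\[10pt]
    \displaystyle\frac1{u_\alpha^-u_\alpha^+}\int_\Real\Psi(t)\,u_\alpha^2(\lambda t)\,dt
      &\text{if }0<\lambda<\infty,\\[10pt]
    \displaystyle\frac{u_\alpha^2(0)}{u_\alpha^-u_\alpha^+}\int_\Real\Psi\,dt
      &\text{if }\lambda=0.
  \end{cases}
\end{equation}
\end{mainthm}

The role of resonances in such limits was discovered by \v Seba \cite{Seba} on the
half-line. On the line with $\beta=0$, it was seen in explicit models by Christiansen
et al.\ \cite{Christiansen} and in eigenvalue asymptotics by Golovaty and Man'ko
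\cite{GM}. Norm resolvent convergence for $\beta=0$ was proved by Albeverio, Cacciapuoti
and Finco \cite{ACF} for potentials of nonzero mean, and by Golovaty and Hryniv
\cite{GH10,GH13} without this restriction. The case $\nu=\eps$ was settled in \cite{G12}.

The proof of the Main Theorem in \cite{G13}, the only one we know, distinguishes three
regimes for $\nu/\eps$, each with a resonant and a non-resonant case. For
$\lambda=0$ and $\lambda=\infty$ it assembles approximate solutions from up to three
auxiliary problems, removes their jumps with a corrector, and estimates the residual.
For $0<\lambda<\infty$ it relies on a perturbed version of \cite{G12}.
Among later papers, \cite{Gmag} takes the theorem as its starting point, and
\cite{GCoul} uses approximate solutions to add Coulomb-like terms when $\nu=\eps$.

We work instead with the exact solution $y=(S_\en-z)^{-1}f$. Put $a=\max\{\eps,\nu\}$.
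Self-adjointness alone bounds $y$ and $y'$ at the points $\pm a$. These bounds force $y$
to be, up to $O(a)$, a multiple of the rescaled half-bound state on all of $[-a,a]$,
whichever of the two scales is larger. Hence $y$ nearly satisfies the interface
conditions, and Green's formula turns this into an estimate for the difference of the
resolvents. The non-resonant case is included by taking the zero function in place of the
half-bound state. The limit of $\nu/\eps$ is needed only at the very end, to pass to the
limit in one integral.

Several ingredients have been used before. Integration by parts against the half-bound
state is applied in \cite{G12,G13} to the correction terms of the approximation. The three
expressions in \eqref{Omega} are treated as values of one function on $[0,\infty]$ in
\cite{Gmag}. Vertex conditions written through boundary values of half-bound states are
familiar from star graphs \cite{EM}. Expressing a resolvent difference by a boundary form
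is a standard device of extension theory, see \cite{LS}, and a priori bounds are combined
with boundary forms in \cite{BLS} for graphs with shrinking edges. For $\delta$-like
potentials alone, \cite{CNS} derives the convergence of scattering data and eigenvalues from
uniform bounds on exact solutions. What we add is the observation that the elementary
Proposition~\ref{PropInner} below makes such a direct argument work for \eqref{Sen}, in
all cases at once. No result of the papers on $S_\en$ cited above is used in the proof.

\section{Preliminaries}

We may assume that $\Phi$ and $\Psi$ vanish outside $[-1,1]$. Indeed, replacing
$\Phi(t)$, $\Psi(t)$, $\eps$, $\nu$ by $L^2\Phi(Lt)$, $L\Psi(Lt)$, $L\eps$, $L\nu$ with
$L>0$ changes none of $S_\en$, $\lambda$, $\theta$, $\omega$.
Fix $z\in\mathbb C\setminus\Real$. All constants $C$, including those implicit in
$O(\,\cdot\,)$, depend only on $\alpha\Phi$, $\beta\Psi$ and $z$. The norm and the inner
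product of $L_2(\Real)$ are written $\|\cdot\|$ and $(\cdot\,,\cdot)$.

Let $v$ be the solution of $-v''+\alpha\Phi v=0$ that equals $1$ on $(-\infty,-1]$.
Solutions of this equation are affine on each side of $[-1,1]$. So every bounded solution
is a multiple of $v$, and $\alpha\Phi$ is resonant exactly when $v'(1)=0$. In that case
$v(1)\ne0$, by uniqueness for the Cauchy problem. Set
$$
  u=\begin{cases} v&\text{if $\alpha\Phi$ is resonant},\\ 0&\text{otherwise},\end{cases}
  \qquad u^\pm=u(\pm1).
$$
In either case $u$ is a real bounded $C^1$-function, $-u''+\alpha\Phi u=0$, and
$u(t)=u^\pm$ for $\pm t\ge1$. For $0\le\eta<\infty$ we define
\begin{equation}\label{DefM}
  m(\eta)=\int_\Real\Psi(t)\,u^2(\eta t)\,dt .
\end{equation}

Given $\gamma\in\Real$, let $H_\gamma$ act as $-d^2/dx^2$ on the functions
$\phi\in W_2^2(\Real\setminus\{0\})$ that satisfy
\begin{equation}\label{DomH}
  \phi(\pm0)=u^\pm\phi(-0),\qquad u^+\phi'(+0)-u^-\phi'(-0)=\gamma\,\phi(-0).
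\end{equation}
In the non-resonant case \eqref{DomH} means $\phi(\pm0)=0$, so that
$H_\gamma=S_-\oplus S_+$ for every $\gamma$. In the resonant case $u^-=1$ and
$u^+=\theta$, so \eqref{DomH} is \eqref{Interface} with $\gamma/\theta$ in place of
$\beta\omega$. It is well known that $-d^2/dx^2$ is self-adjoint when
$(\phi(+0),\phi'(+0))$ is obtained from $(\phi(-0),\phi'(-0))$ by a fixed real matrix of
determinant one; see, e.g., \cite{ADK}. Thus $H_\gamma$ is self-adjoint in both cases.

The first proposition controls resolvents away from the interaction.

\begin{prop}\label{PropOuter}
Let $T$ be $S_\en$ or $H_\gamma$, and let $J$ be an open half-line on which $T$ acts as
$-d^2/dx^2$. If $\|f\|\le1$ and $\phi=(T-z)^{-1}f$, then
$$
  \|\phi''\|_{L_2(J)}+\sup_J\bigl(|\phi|+|\phi'|\bigr)\le C,
$$
where $C$ depends only on $z$.
\end{prop}

\begin{proof}
Since $T$ is self-adjoint, $\|\phi\|\le|\Im z|^{-1}$. On $J$ we have $\phi''=-z\phi-f$,
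which bounds $\|\phi''\|_{L_2(J)}$. It remains to apply the Sobolev inequality
$$
  \sup_J\bigl(|\phi|+|\phi'|\bigr)\le C\bigl(\|\phi\|_{L_2(J)}+\|\phi''\|_{L_2(J)}\bigr),
$$
whose constant is the same for all half-lines.
\end{proof}

The second proposition describes a function near the interaction. Its proof is the only
step of our estimates that distinguishes the resonant case from the non-resonant one.

\begin{prop}\label{PropInner}
Let $0<\eps\le a$ and $y\in W_2^2(-a,a)$. Put
$$
  h=-y''+\frac{\alpha}{\eps^2}\Phi\left(\frac x\eps\right)y,\qquad
  N=|y'(-a)|+|y'(a)|+\int_{-a}^a|h|\,dx .
$$
Then $|y(x)-y(-a)\,u(x/\eps)|\le CaN$ for $|x|\le a$.
\end{prop}

\begin{proof}
The substitution $x=\eps t$ turns $a$ into $a/\eps$ and $N$ into $\eps N$, so we may
assume that $\eps=1\le a$. Outside $[-1,1]$ we have $y''=-h$, and therefore
\begin{equation}\label{Slope}
  |y'(x)|\le N\qquad\text{for } 1\le|x|\le a .
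\end{equation}
The function $r=y-y(-1)v$ satisfies $r''=\alpha\Phi r-h$, $r(-1)=0$ and $|r'(-1)|\le N$.
By Gronwall's inequality, $|r|+|r'|\le CN$ on $[-1,1]$. It follows that
\begin{equation}\label{Core}
  |y-y(-1)u|\le CN\qquad\text{on } [-1,1].
\end{equation}
Indeed, in the resonant case the left-hand side is $|r|$. In the non-resonant case
$v'(1)\ne0$, so the identity $y(-1)v'(1)=y'(1)-r'(1)$ gives $|y(-1)|\le CN$, and hence
$|y|=|r+y(-1)v|\le CN$ on $[-1,1]$.

As $u$ is constant on each side of $[-1,1]$, \eqref{Slope} and \eqref{Core} yield
$|y-y(-1)u|\le CaN$ on $[-a,a]$. Finally, $y(-1)$ can be replaced here by $y(-a)$, because
$u$ is bounded and $|y(-1)-y(-a)|\le aN$ by \eqref{Slope}.
\end{proof}

\section{Convergence of the operators $S_\en$. An estimate for arbitrary $\nu/\eps$}

From now on $a=\max\{\eps,\nu\}$, so that the potential of $S_\en$ vanishes outside
$[-a,a]$.

\begin{thm}\label{ThmEstimate}
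There are $C>0$ and $a_0\in(0,1]$ such that
\begin{equation}\label{Estimate}
  \bigl\|(S_\en-z)^{-1}-(H_\gamma-z)^{-1}\bigr\|
  \le C\bigl(a^{1/2}+|\gamma-\beta m(\nu/\eps)|\bigr)
\end{equation}
for all $\gamma\in\Real$ and all $\eps,\nu\in(0,a_0]$.
\end{thm}

We first show that $(S_\en-z)^{-1}f$ satisfies an approximate form of \eqref{DomH} at the
points $\pm a$.

\begin{lem}\label{LemConds}
There is $a_0\in(0,1]$ with the following property. If $a\le a_0$, $\|f\|\le1$ and
$y=(S_\en-z)^{-1}f$, then $|y'(\pm a)|\le C$, $|y|\le C$ on $[-a,a]$, and
\begin{gather}
  y(\pm a)=u^\pm y(-a)+O(a),\label{CondValues}\\
  u^+y'(a)-u^-y'(-a)=\beta m(\nu/\eps)\,y(-a)+O(a^{1/2}).\label{CondSlopes}
\end{gather}
\end{lem}

\begin{proof}
Let $a\le1$. Write $u_\eps(x)=u(x/\eps)$, $W(x)=\beta\nu^{-1}\Psi(x/\nu)$ and
$M=\max_{[-a,a]}|y|$. Note that $M$ is finite, since $y\in W_2^2(\Real)\subset C^1(\Real)$,
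and that $\int|W|\,dx=|\beta|\int|\Psi|\,dt$ does not depend on $\nu$.

Proposition~\ref{PropOuter} gives $|y(\pm a)|+|y'(\pm a)|\le C$. In the notation of
Proposition~\ref{PropInner} we have $h=f+zy-Wy$, so $N\le C(1+M)$. Consequently
$$
  |y-y(-a)u_\eps|\le Ca(1+M)\qquad\text{on }[-a,a].
$$
In particular, $M\le C+Ca(1+M)$. Choose $a_0$ so that $Ca_0\le1/2$ in this inequality.
For $a\le a_0$ we then get $M\le C$, and hence
\begin{equation}\label{Profile}
  y=y(-a)u_\eps+O(a)\qquad\text{uniformly on }[-a,a].
\end{equation}
At $x=\pm a$ this is \eqref{CondValues}.

Next, $(u_\eps y'-u_\eps'y)'=-u_\eps h$, while $u_\eps(\pm a)=u^\pm$ and
$u_\eps'(\pm a)=0$. Integrating over $[-a,a]$, we obtain
$$
  u^+y'(a)-u^-y'(-a)=\int_{-a}^a Wu_\eps y\,dx-\int_{-a}^a u_\eps(f+zy)\,dx .
$$
The last integral is $O(a^{1/2})$ by the Cauchy--Schwarz inequality. By \eqref{Profile},
the first one equals $y(-a)\int Wu_\eps^2\,dx+O(a)$. The substitution $x=\nu t$ shows that
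$\int Wu_\eps^2\,dx=\beta m(\nu/\eps)$, and \eqref{CondSlopes} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEstimate}]
Take $f,g\in L_2(\Real)$ of norm at most $1$, and put $y=(S_\en-z)^{-1}f$ and
$w=(H_\gamma-\bar z)^{-1}g$. Since $H_\gamma$ is self-adjoint,
$$
  D:=\bigl((S_\en-z)^{-1}f-(H_\gamma-z)^{-1}f,\,g\bigr)
  =\int_\Real(y\bar g-f\bar w)\,dx .
$$
By Proposition~\ref{PropOuter}, applied at $\bar z$, we have $|w|+|w'|\le C$ and
$\|w''\|_{L_2(\Real_\pm)}\le C$, with $C$ independent of $\gamma$. Hence
\begin{equation}\label{WShift}
  w(\pm a)=w(\pm0)+O(a),\qquad w'(\pm a)=w'(\pm0)+O(a^{1/2}).
\end{equation}

The interval $[-a,a]$ contributes $O(a^{1/2})$ to $D$, because $|y|+|w|\le C$ there.
For $|x|>a$ we have $f=-y''-zy$ and $\bar g=-\bar w''-z\bar w$, so the integrand equals
$(y'\bar w-y\bar w')'$. Both $y$ and $w$ vanish at infinity together with their first
derivatives. Integrating and using \eqref{WShift}, we find
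$$
  D=\bigl[y(a)\bar w'(+0)-y(-a)\bar w'(-0)\bigr]
   -\bigl[y'(a)\bar w(+0)-y'(-a)\bar w(-0)\bigr]+O(a^{1/2}).
$$
Now insert \eqref{CondValues} into the first bracket and $w(\pm0)=u^\pm w(-0)$ into the
second. This gives
\begin{align*}
  D&=y(-a)\bigl[u^+\bar w'(+0)-u^-\bar w'(-0)\bigr]
    -\bar w(-0)\bigl[u^+y'(a)-u^-y'(-a)\bigr]+O(a^{1/2})\\
   &=\bigl(\gamma-\beta m(\nu/\eps)\bigr)\,y(-a)\,\bar w(-0)+O(a^{1/2}),
\end{align*}
where the last step uses \eqref{DomH} for $w$ and \eqref{CondSlopes} for $y$. Since
$|y(-a)\bar w(-0)|\le C$, taking the supremum of $|D|$ over $f$ and $g$ proves
\eqref{Estimate}.
\end{proof}

\section{Convergence of the operators $S_\en$. The case $\nu\eps^{-1}\to\lambda$}

\begin{proof}[Proof of the Main Theorem]
The function $u$ is bounded and continuous, and $u(\eta t)\to u^\pm$ for $\pm t>0$ as
$\eta\to\infty$. By dominated convergence, \eqref{DefM} extends continuously to
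$[0,\infty]$, with
$$
  m(0)=u^2(0)\int_\Real\Psi\,dt,\qquad
  m(\infty)=(u^+)^2\int_{\Real_+}\Psi\,dt+(u^-)^2\int_{\Real_-}\Psi\,dt .
$$
Thus $m(\nu/\eps)\to m(\lambda)$, and Theorem~\ref{ThmEstimate} with
$\gamma=\beta m(\lambda)$ shows that $(S_\en-z)^{-1}$ converges in norm to
$(H_\gamma-z)^{-1}$ for each non-real $z$.

In the non-resonant case $H_\gamma=S_-\oplus S_+$. In the resonant case $\theta$ and
$\omega$ do not depend on the normalization of $u_\alpha$, so we can take $u_\alpha=u$.
Then \eqref{Omega} reads $\omega=m(\lambda)/\theta$ for every $\lambda\in[0,\infty]$.
Hence $\gamma/\theta=\beta\omega$, and \eqref{DomH} coincides with \eqref{Interface}.
\end{proof}

Estimate \eqref{Estimate} also gives rates of convergence. For $\lambda=0$ and
$\lambda=\infty$ they agree with those reached in the proofs in \cite{G13}.

\begin{cor}
Let $S$ be the limit operator of the Main Theorem and let $a\le a_0$. In the resonant case
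$$
  \bigl\|(S_\en-z)^{-1}-(S-z)^{-1}\bigr\|\le
  \begin{cases}
    C\bigl(a^{1/2}+|\nu/\eps-\lambda|\bigr)&\text{if }\lambda<\infty,\\[2pt]
    C\bigl(a^{1/2}+\eps/\nu\bigr)&\text{if }\lambda=\infty.
  \end{cases}
$$
In the non-resonant case this norm is at most $Ca^{1/2}$, and so $S_\en$ converges to
$S_-\oplus S_+$ even if $\nu/\eps$ has no limit.
\end{cor}

\begin{proof}
Since $u^2$ is Lipschitz, $|m(\eta)-m(\lambda)|\le C|\eta-\lambda|$ for finite $\lambda$.
Since $u(\eta t)=u^\pm$ for $\pm t\ge1/\eta$ and $\Psi$ is bounded,
$|m(\eta)-m(\infty)|\le C/\eta$. In the non-resonant case $m\equiv0$. Now apply
\eqref{Estimate} with $\gamma=\beta m(\lambda)$.
\end{proof}

\end{document}
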